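# Finite entropy and topological rigidity for affine actions of amenable and free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya and Ward proved that finite entropy characterizes topological rigidity for connected, mixing, Noetherian algebraic $\mathbb Z^d$-actions. We prove such a characterization for affine actions of every group built from free groups by increasing unions and amenable extensions. For amenable groups, any faithful mixing source detects a failure of rigidity. For groups containing $F_2$ this is false. The sources that work for free groups are solenoids with random translation parts.

## 1. Introduction

Let $\Gamma$ be a countable group, $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=\exp(2\pi i t)$. A **$\Gamma$-system** is a compact connected metrizable abelian group $X$ with an action of $\Gamma$ by affine homeomorphisms. It is *algebraic* if $\Gamma$ acts by automorphisms.

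The linear part of the action makes the dual group $\widehat X$ a left $\mathbb Z\Gamma$-module. We call $X$ *finitely presented* if this module is. We call $X$ *mixing* if every nonzero element of $\widehat X$ has finite stabilizer; for infinite $\Gamma$ this is mixing of Haar measure. For sofic $\Gamma$, we write $h(X)$ for the topological entropy of the linear part, with respect to any fixed sofic approximation. For amenable $\Gamma$ this is the classical entropy.

A pair $(X,Y)$ of $\Gamma$-systems is **rigid** if every continuous equivariant map $X\to Y$ is affine.

### Previous results

Extending work of Arov, Adler–Palais and Walters, Bhattacharya [1, Theorem 1] proved that every continuous equivariant map $X\to Y$ is an affine map plus the exponential of a map $S:X\to\operatorname{Hom}(\widehat Y,\mathbb R)$ whose values have bounded orbits. He deduced that $(X,Y)$ is rigid when $Y$ is expansive. The strongest subsequent results that I know are these.

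* **Bhattacharya and Ward** [3, Theorem 1.1]: if $\Gamma=\mathbb Z^d$ and $X\neq0$ and $Y$ are mixing, finitely presented algebraic systems, then $(X,Y)$ is rigid if and only if $h(Y)<\infty$.
* **Bhattacharya, Ceccherini-Silberstein and Coornaert** [2, Theorem 3.1]: a pair of algebraic systems is rigid if $X$ is mixing, $\widehat Y$ is a torsion module, and $\Gamma$ satisfies the $\ell^2$-zero-divisor conjecture.
* **Ceccherini-Silberstein, Coornaert and Li** [4, §4] give a sufficient condition in terms of homoclinic points, which covers weakly expansive principal actions.

Only the first of these is a characterization, and it concerns $\mathbb Z^d$.

### Results

Let $C_0(X)$ be the space of continuous real functions on $X$ with Haar integral zero. It is a $\mathbb Z\Gamma$-module under $(\gamma F)(x)=F(\gamma^{-1}x)$. We begin with an exact form of [1, Theorem 1].

**Theorem A.** *Let $\Gamma$ be any countable group and let $X,Y$ be $\Gamma$-systems.*

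1. *The formula*
$$\langle n,f(x)\rangle=\langle n,A(x)\rangle+\Phi(n)(x)\pmod 1\qquad(n\in\widehat Y,\ x\in X)\tag{1}$$
*gives a bijection between continuous equivariant maps $f:X\to Y$ and pairs $(A,\Phi)$, where $A:X\to Y$ is affine and equivariant and $\Phi\in\operatorname{Hom}_{\mathbb Z\Gamma}(\widehat Y,C_0(X))$. The map $f$ is affine if and only if $\Phi=0$.*
2. *If $f$ is a homeomorphism, so is $A$. Hence topologically conjugate $\Gamma$-systems are affinely conjugate.*
3. *If $X$ is mixing and $\operatorname{Hom}_{\mathbb Z\Gamma}(\widehat Y,\ell^2\Gamma)=0$, then $(X,Y)$ is rigid.*

Part 2 contains Proposition 1 and Theorem 3 of [1]. Part 3 contains [2, Theorem 3.1], since the conjecture assumed there says that $\ell^2\Gamma$ is torsion-free.

Let $\mathcal C$ be the smallest class of countable groups that contains the finitely generated free groups, including the trivial group, and is closed under increasing unions and extensions with amenable quotient. This is Linnell's class [10] with "amenable" in place of "elementary amenable". It contains all countable amenable groups, virtually free groups, surface groups and free-by-cyclic groups. All its members are sofic [7].

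**Theorem B (main theorem).** *Let $\Gamma\in\mathcal C$ be infinite. Let $Y$ be a finitely presented $\Gamma$-system that is mixing or has a fixed point. The following are equivalent.*

* (a) *$(X,Y)$ is rigid for every mixing $\Gamma$-system $X$.*
* (b) *$h(Y)<\infty$.*
* (c) *$\operatorname{Hom}_{\mathbb Z\Gamma}(\widehat Y,\ell^2\Gamma)=0$.*

In particular, this applies to every finitely presented algebraic $Y$. Some finiteness hypothesis is needed: a countably infinite power of a hyperbolic toral automorphism satisfies (a) and (c) but not (b).

For amenable groups the source can be prescribed.

**Theorem C.** *Let $\Gamma$ be infinite and amenable, and let $Y$ be a finitely presented $\Gamma$-system.*

1. *Let $X$ be a faithful mixing $\Gamma$-system admitting a continuous equivariant map to $Y$. Then $(X,Y)$ is rigid if and only if $h(Y)<\infty$.*
2. *If $Y$ is mixing, then $(Y,Y)$ is rigid if and only if $h(Y)<\infty$.*

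A nontrivial mixing system of a torsion-free group is faithful, so Theorem C contains the theorem of Bhattacharya and Ward. It fails for every sofic group containing $F_2$.

**Theorem D.** *Suppose that $s,t\in\Gamma$ freely generate a free subgroup. Let $Y_\Gamma$ be the dual of $\mathbb Z\Gamma^2/\mathbb Z\Gamma\,(1-s,\,1-t)$.*

1. *$Y_\Gamma$ is connected and mixing, and $\operatorname{Hom}_{\mathbb Z\Gamma}(\widehat {Y_\Gamma},\ell^2\Gamma)\ne0$. If $\Gamma$ is sofic, then $h(Y_\Gamma)=\infty$.*
2. *The pair $(\mathbb T^\Gamma,Y_\Gamma)$ is rigid, where $\mathbb T^\Gamma$ is the full shift.*
3. *If $\Gamma=\langle s,t\rangle$, then $(Y_\Gamma,Y_\Gamma)$ is rigid.*

The property "amenable or containing $F_2$" is preserved by the operations defining $\mathcal C$. Therefore **an infinite group in $\mathcal C$ satisfies the conclusion of Theorem C(1) if and only if it is amenable.**

Theorems A and C combine the Fourier method of [2, 3] with an averaging step, a dimension count of Elek [6], and a known entropy criterion. The main new arguments are the free-group case of Theorem B (§3) and Theorem D (§5). I do not know whether Theorem B holds for all sofic groups, or whether algebraic sources suffice in (a) for non-amenable $\Gamma$.

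## 2. Reduction to linear equations

For $m\in\widehat X$, put $e_m(x)=e(\langle m,x\rangle)$. Then $\gamma e_m$ is a unimodular multiple of $e_{\gamma m}$.

**Proof of Theorem A.** We use [1, Lemma 1], a consequence of van Kampen's theorem. It says that every continuous $f:X\to Y$ has a unique expression (1) with $A$ affine, $\Phi:\widehat Y\to C(X,\mathbb R)$ additive, and $\Phi(n)(0)=0$ for all $n$.

Any homomorphism $\widehat Y\to\mathbb R$, reduced modulo 1, is a point of $Y$, so it can be moved from $\Phi$ into $A$. We may therefore replace the normalization $\Phi(n)(0)=0$ by $\int\Phi(n)=0$, keeping existence and uniqueness. Conversely, by duality, every affine $A$ and additive $\Phi:\widehat Y\to C_0(X)$ define a continuous map through (1).

(1) Haar measure is $\Gamma$-invariant. Hence the normalized pair of $\gamma^{-1}\circ f\circ\gamma$ is
$$\bigl(\gamma^{-1}\circ A\circ\gamma,\ \ n\mapsto\gamma^{-1}\Phi(\gamma n)\bigr).$$
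By uniqueness, $f$ is equivariant exactly when $A$ and $\Phi$ are, and $f$ is affine exactly when $\Phi=0$.

(2) Let $\theta(f)$ be the linear part of $A$. Substituting one expression (1) into another and renormalizing gives $\theta(f'\circ f)=\theta(f')\theta(f)$. So $\theta(f)$ is invertible when $f$ is a homeomorphism.

(3) Suppose $\Phi\neq0$. Choose $n_0\in\widehat Y$ and $m\in\widehat X$ with $\langle\Phi(n_0),e_m\rangle_{L^2}\ne0$. Then $m\neq 0$, so its stabilizer $\Gamma_m$ is finite. Put
$$\Psi(n)(\gamma)=\langle\Phi(n),\gamma e_m\rangle_{L^2}.$$
Bessel's inequality gives $\|\Psi(n)\|_2^2\le|\Gamma_m|\,\|\Phi(n)\|_2^2$. Also $\Psi(\delta n)(\gamma)=\Psi(n)(\delta^{-1}\gamma)$. Thus $\Psi$ is a nonzero module map $\widehat Y\to\ell^2\Gamma$. ∎

If $Y$ is finitely presented, write $\widehat Y=\mathbb Z\Gamma^k/\mathbb Z\Gamma^l a$ with $a\in M_{l\times k}(\mathbb Z\Gamma)$. For every left module $W$,
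$$\operatorname{Hom}_{\mathbb Z\Gamma}(\widehat Y,W)=\{w\in W^k:aw=0\}.\tag{2}$$
The only fact about entropy that we need is due to Hayes [8, Theorem 1.1(i)], and in the amenable case to Chung and Li [5, Theorem 4.11]. For sofic $\Gamma$,
$$h(Y)<\infty\iff a\text{ is injective on }\ell^2(\Gamma)^k.\tag{3}$$
So (b)$\Leftrightarrow$(c)$\Rightarrow$(a) in Theorem B holds for all sofic groups. The remaining task is to turn square-summable solutions into continuous ones.

**Definition.** A countable group $G$ has **property (P)** if, for every $a\in M_{l\times k}(\mathbb ZG)$ that is not injective on $\ell^2(G)^k$, there are a mixing $G$-system $X$ and a nonzero $F\in C_0(X)^k$ with $aF=0$.

It suffices to find a complex-valued $F$ of mean zero, since we can take its real or imaginary part. The trivial group has (P), with $X=\mathbb T$.

## 3. Free groups

Let $G$ be a nontrivial finitely generated free group. Let $S$ consist of a free basis and its inverses, and let $|g|$ be word length. We use the Cayley tree with edges $\{g,sg\}$, whose metric is right-invariant.

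Given an $\ell^2$ solution $\xi$, we will make the series $\sum_g\xi(g)\,g\chi$ converge uniformly for a character $\chi$ of a suitable system. The first step improves $\xi$ by a hole-filling argument.

**Lemma 3.1.** *If $a\in M_{l\times k}(\mathbb ZG)$ is not injective on $\ell^2(G)^k$, then its kernel contains some $\xi\ne0$ for which*
$$T_n:=\sum_{|g|\ge n}|\xi(g)|^2$$
*decays exponentially.*

*Proof.* The kernel $V$ is closed and invariant under right translations. There is $R$ such that each equation $(a\xi)(g)=\sum_h a_h\xi(h^{-1}g)=0$ involves a set of vertices of diameter at most $R$.

Let $B_g$ be the ball of radius $R$ about $g$. The restriction map from $V$ onto the finite-dimensional space $V|_{B_1}$ has a bounded linear section. By translation, there is a constant $K$ with the following property: for all $v\in V$ and $g\in G$, some $v'\in V$ agrees with $v$ on $B_g$ and satisfies $\|v'\|\le K\|v|_{B_g}\|$.

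Fix $b\ne0$ such that $\{v\in V:v(1)=b\}$ is nonempty, and let $\xi$ be the element of least norm in this set. For $g\neq1$, let $C_g$ be the set of vertices whose geodesic to $1$ contains $g$. Take $v'$ as above for $v=\xi$. Define $\xi'$ to be $v'$ on $C_g$ and $\xi$ elsewhere.

An equation involving vertices both inside and outside $C_g$ involves only vertices of $B_g$, where $v'=\xi$. Hence $\xi'\in V$. Since $\xi'(1)=b$, minimality gives
$$\|\xi|_{C_g}\|\le\|v'\|\le K\|\xi|_{B_g}\|.$$
Square this and sum over $|g|=n>R$. With $K'=K^2|B_1|$ we get
$$T_{n+R+1}\le T_n\le K'(T_{n-R}-T_{n+R+1}).$$
Thus $T_{n+R+1}\le\frac{K'}{1+K'}T_{n-R}$. ∎

The rate in Lemma 3.1 depends on $a$ and need not make $\xi$ summable. We therefore need square-root cancellation with an arbitrarily small exponential loss.

**Proposition 3.2.** *For every $\varepsilon>0$ there are a finite-dimensional compact connected metrizable abelian group $X$, a nontrivial character $\chi:X\to\mathbb C$, a compact abelian group $U$, and a continuous family $(\alpha_u)_{u\in U}$ of affine $G$-actions on $X$ such that:*

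1. *the actions have a common linear part, which acts freely on $\widehat X\setminus\{0\}$;*
2. *there is a constant $C$ such that, for all $n$ and all $\eta:G\to\mathbb C$ supported on $\{|g|=n\}$,*
$$\int_U\Bigl\|\sum_g\eta(g)\,\chi\circ\alpha_u(g)^{-1}\Bigr\|_\infty du\le Ce^{\varepsilon n}\|\eta\|_2 .$$

Translation parts are known to force equidistribution of affine random walks on tori, by work of Boyer and of He, Lakrec and Lindenstrauss [9]. Our proof does not use those results. Its last step is the passage from moments to suprema familiar from Salem and Zygmund.

*Proof.* **Step 1: a $p$-adic ping-pong representation.** Fix a prime $p>|S|$ and distinct integers $j_s\in\{1,\dots,|S|\}$ for $s\in S$. Put $v_s=(1,j_s)$ and $m=(0,1)$. Any two of these vectors form a basis of $\mathbb Z_p^2$. Let $G$ act on $\mathbb Q^2$, through $SL_2(\mathbb Q)$, by
$$s\,v_s=p^{-1}v_s,\qquad s\,v_{s^{-1}}=p\,v_{s^{-1}} .$$

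Let $\|\cdot\|_p$ be the $p$-adic maximum norm. For $v\ne0$, let $[v]\in\mathbb P^1(\mathbb F_p)$ be the reduction of the line through $v$. Expanding in the basis $v_s,v_{s^{-1}}$ shows that if $[v]\ne[v_{s^{-1}}]$, then $\|sv\|_p=p\|v\|_p$ and $[sv]=[v_s]$. Induction along a reduced word gives
$$\|gm\|_p=p^{|g|}\ \ \text{for all } g,\qquad |(gm)^{(1)}|_p=p^{|g|}\ \ \text{for }g\ne1,\tag{4}$$
where $v^{(1)}$ denotes the first coordinate of $v$.

No $g\neq1$ fixes a nonzero vector. Such a $g$ would be unipotent, so $g^nm=m+n(g-1)m$ would be $p$-adically bounded, contrary to (4).

Let $\Omega$ be the dual of the discrete group $\mathbb Q^2$, with the action determined by $\langle gv,g\omega\rangle=\langle v,\omega\rangle$.

**Step 2: the actions.** Let $L\ge1$ be an integer, to be chosen later. By residual finiteness, there is a finite quotient $G\to Q$, $g\mapsto\bar g$, that is injective on $\{|g|\le L\}$. Regard $(s,q)\in S\times Q$ as an oriented edge from $q$ to $sq$, with reverse $(s^{-1},sq)$. Put
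$$X=\Omega^Q,\qquad U=\{u\in\Omega^{S\times Q}:u_{s^{-1},sq}=-s^{-1}u_{s,q}\text{ for all }s,q\},$$
and define
$$(\alpha_u(s^{-1})x)_q=s^{-1}(x_{sq}+u_{s,q})\qquad(s\in S).$$
The condition on $u$ makes $\alpha_u(s)$ and $\alpha_u(s^{-1})$ mutually inverse. So we obtain an affine action of $G$.

If $g$ fixes a nonzero element of $\widehat X=(\mathbb Q^2)^Q$, then $g^{|Q|}$ fixes a nonzero vector of $\mathbb Q^2$, so $g=1$. This proves assertion 1.

Let $G$ act on $X\times U$ by $g(x,u)=(\alpha_u(g)x,u)$. This action preserves Haar measure. Put $\chi(x)=e(\langle m,x_1\rangle)$, and view $\chi$ also as a function on $X\times U$. For a reduced word $g=s_n\cdots s_1$, write $g_j=s_j\cdots s_1$ and $g_0=1$. Induction on $n$ gives
$$(g\chi)(x,u)=e\Bigl(\langle gm,x_{\bar g}\rangle+\sum_{j=1}^n\langle g_jm,\,u_{s_j,\bar g_{j-1}}\rangle\Bigr).\tag{5}$$
We call the edge $(s_j,\bar g_{j-1})$ the $j$th *step* of $g$.

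**Step 3: moments.** Let $r\geq2$ be an even integer. Khintchine's inequality gives $\beta_r\ge1$, depending only on $r$, such that
$$\Bigl(\mathbb E\Bigl|\sum_w\zeta_wb_w\Bigr|^r\Bigr)^{1/r}\le\beta_r\Bigl(\sum_w|b_w|^2\Bigr)^{1/2}$$
for all scalars $b_w$ and all independent mean-zero complex random variables with $|\zeta_w|\le1$.

Put $\Sigma(n,q)=\{g:|g|=n,\ \bar g=q\}$. Let $\Lambda_n$ be the least constant such that
$$\Bigl\|\sum_g\eta(g)\,g\chi\Bigr\|_{L^r(X\times U)}\le\Lambda_n\|\eta\|_2$$
for every $q$ and every $\eta$ supported on $\Sigma(n,q)$. For $n<L$ these sets have at most one element, so $\Lambda_n\le1$. We claim that
$$\Lambda_n\le\sqrt p\,\beta_r\,\Lambda_{n-L}\qquad(n\ge L).\tag{6}$$

Fix $n\ge L$, $q$ and $\eta$. Write each $g\in\Sigma(n,q)$ as a reduced product $g=wh$ with $|w|=L$. For $|y|\le L$, say that the vertex $\bar y^{-1}q$ has *depth* $|y|$. This is well defined by the choice of $Q$.

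Step $n-L+1$ of $g$ is an edge $E_w$ depending only on $w$. It goes from the vertex $\bar w^{-1}q$, of depth $L$, to a vertex of depth $L-1$. Hence the edges $E_w$ and their reverses are all distinct. Later steps of $g$ join vertices of depth less than $L$, so they use none of these edges.

Define $\omega\in\Omega$ by letting $\langle v,\omega\rangle$ be the image of $p^{n-L}v^{(1)}$ in $\mathbb Q_p/\mathbb Z_p=\mathbb Z[1/p]/\mathbb Z\subset\mathbb T$. By (4),
$$\langle g_jm,\omega\rangle=0\quad(0\le j\le n-L),\qquad\langle g_{n-L+1}m,\omega\rangle=c(g)/p,$$
where $c(g)\in\{1,\dots,p-1\}$.

Let the $z_w$ be independent and uniform in $\{0,\dots,p-1\}$. Let $u^z\in U$ have the value $z_w\omega$ on $E_w$, the value this forces on the reverse of $E_w$, and the value zero on all other edges.

Consider the effect on (5) of replacing $u$ by $u+u^z$. The term for a step $j\le n-L$ changes by an integer multiple of $\langle g_jm,\omega\rangle$ or, for a reversed edge, of $\langle g_jm,s_j\omega\rangle=\langle g_{j-1}m,\omega\rangle$. Both vanish. The terms for $j>n-L+1$ do not change. Therefore
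$$(g\chi)(x,u+u^z)=e\bigl(c(g)z_w/p\bigr)\,(g\chi)(x,u).\tag{7}$$

Let $\eta_{c,w}$ be the restriction of $\eta$ to those $g=wh$ with $c(g)=c$, and put $P_{c,w}=\sum_g\eta_{c,w}(g)\,g\chi$. For fixed $c$, the variables $e(cz_w/p)$ are independent and have mean zero. Translation invariance of Haar measure on $U$ and (7), followed by the inequalities of Khintchine and Minkowski, give
$$\Bigl\|\sum_wP_{c,w}\Bigr\|_r=\Bigl(\mathbb E_z\Bigl\|\sum_we(cz_w/p)P_{c,w}\Bigr\|_r^r\Bigr)^{1/r}\le\beta_r\Bigl(\sum_w\|P_{c,w}\|_r^2\Bigr)^{1/2}.$$

The function $w^{-1}P_{c,w}$ is a combination of the $h\chi$ with $h\in\Sigma(n-L,\bar w^{-1}q)$. Since $w$ preserves the measure, $\|P_{c,w}\|_r\le\Lambda_{n-L}\|\eta_{c,w}\|_2$. Summing over $c$ and applying Cauchy–Schwarz proves (6). Consequently
$$\Lambda_n\le(\sqrt p\,\beta_r)^{n/L}.\tag{8}$$

**Step 4: suprema.** Choose a positive integer $M$ such that, for every $s\in S$, the matrix $Ms$ is integral and $s$ has operator norm at most $M$ for the real maximum norm. This $M$ depends on neither $r$ nor $L$. For $|g|=n$ we have $gm\in M^{-n}\mathbb Z^2\cap[-M^n,M^n]^2$.

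Let $\eta$ be supported on $\Sigma(n,q)$, and put $P_u=\sum_g\eta(g)(g\chi)(\cdot,u)$. By (5), $P_u^{r/2}$ is a combination of at most $(rM^{2n}+1)^2$ characters of the single coordinate $x_q$. Cauchy–Schwarz gives $\|P_u^{r/2}\|_\infty\le(rM^{2n}+1)\|P_u^{r/2}\|_2$, and hence
$$\|P_u\|_\infty\le(2r)^{2/r}M^{4n/r}\|P_u\|_{L^r(X)}.$$
Integrate over $u$, use Hölder's inequality and (8), and sum over $q$. The integral in assertion 2 is then at most
$$|Q|^{1/2}(2r)^{2/r}\Bigl(M^{4/r}(\sqrt p\,\beta_r)^{1/L}\Bigr)^n\|\eta\|_2.$$
Finally, choose $r$ with $M^{4/r}\le e^{\varepsilon/2}$, and then $L$ with $(\sqrt p\,\beta_r)^{1/L}\le e^{\varepsilon/2}$. ∎

**Corollary 3.3.** *Finitely generated free groups have property (P), with $X$ finite-dimensional.*

*Proof.* Take $\xi=(\xi_1,\dots,\xi_k)$ from Lemma 3.1, and choose $\varepsilon>0$ with $T_n^{1/2}=O(e^{-2\varepsilon n})$. By Proposition 3.2 and monotone convergence, for almost every $u$ all $k$ series
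$$F_i=\sum_{n\ge0}\ \Bigl(\sum_{|g|=n}\xi_i(g)\,\chi\circ\alpha_u(g)^{-1}\Bigr)$$
converge uniformly on $X$. Fix such a $u$.

By assertion 1, the action $\alpha_u$ is mixing, and $\delta_g\mapsto\chi\circ\alpha_u(g)^{-1}$ extends to an equivariant isometry of $\ell^2G$ into the mean-zero part of $L^2(X)$. This isometry sends $\xi_i$ to $F_i$. So $F$ is continuous, nonzero and of mean zero, and $aF=0$. ∎

## 4. Amenable extensions, and proofs of Theorems B and C

The next lemma is a relative form of Elek's argument [6]. For von Neumann dimension, see [11, Chapter 1].

**Lemma 4.1.** *Let $H\trianglelefteq G$ with $G/H$ amenable. If $a\in M_{l\times k}(\mathbb ZG)$ is not injective on $\ell^2(G)^k$, then its kernel contains a nonzero vector supported on finitely many cosets of $H$.*

*Proof.* Let $\Pi$ be the orthogonal projection onto $V=\ker a$. It commutes with right translations, so $d=\sum_{i=1}^k\langle\Pi\delta_{g,i},\delta_{g,i}\rangle$ is independent of $g$ and positive.

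Let $\Sigma\subset G/H$ be the image of the support of $a$. For finite $D\subset G/H$, put
$$\partial D=\{q\in D:\Sigma^{-1}\Sigma q\not\subset D\}.$$
By Følner's criterion we may choose $D$ with $k|\partial D|<d|D|$.

Let $\mathcal H_D\cong\ell^2(H)^{k|D|}$ be the space of vectors supported on the cosets in $D$, with $H$ acting by right translation. Let $\pi_D$ be the projection onto $\mathcal H_D$, and put $W=\overline{\pi_DV}$. The positive contraction $\pi_D\Pi|_{\mathcal H_D}$ has range in $W$ and has von Neumann trace $d|D|$. Therefore
$$\dim_HW\ge d|D|>\dim_H\mathcal H_{\partial D}.$$
So some nonzero $w\in W$ vanishes on the cosets in $\partial D$.

Consider an equation $(aw)(g)=0$. If it involves a vertex lying over $D\setminus\partial D$, then all its vertices lie over $D$. It then holds on $\pi_DV$, and hence on $W$. Otherwise $w$ vanishes at all its vertices. Thus $aw=0$. ∎

Let $H\le G$ and let $X_0$ be an $H$-system. The *co-induced system* is
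$$X=\{x:G\to X_0\mid x(gh)=h^{-1}x(g)\text{ for all }g\in G,\ h\in H\},$$
with action $(gx)(g')=x(g^{-1}g')$. Choose a transversal $T\ni1$ for $G/H$. It identifies $X$ with the group $X_0^T$, on which the action is affine.

**Lemma 4.2.**

1. *If $X_0$ is mixing, so is $X$.*
2. *Suppose $H$ has (P). Suppose also that $a\in M_{l\times k}(\mathbb ZG)$ kills a nonzero $\xi\in\ell^2(G)^k$ supported on finitely many left cosets of $H$. Then there are a mixing $G$-system $X$ and a nonzero $F\in C_0(X)^k$ with $aF=0$.*

*Proof.* (1) Let $0\ne m=(m_t)\in\bigoplus_T\widehat{X_0}$, and fix $t$ with $m_t\ne0$. The stabilizer of $m$ permutes the finite support of $m$. So it has a subgroup of finite index contained in the finite group $tH_{m_t}t^{-1}$.

(2) Write $\xi=\sum_it_i\xi_i$, with finitely many distinct $t_i\in T$ and $\xi_i\in\ell^2(H)^k$. Write $at_i=\sum_jt'_jb_{ji}$, with finitely many distinct $t_j'\in T$ and $b_{ji}\in M_{l\times k}(\mathbb ZH)$. The equation $a\xi=0$ says that $\sum_ib_{ji}\xi_i=0$ for all $j$.

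By (P) for the block matrix $(b_{ji})$, there are a mixing $H$-system $X_0$ and $F_i\in C_0(X_0)^k$, not all zero, with $\sum_ib_{ji}F_i=0$ for all $j$. Let $X$ be co-induced from $X_0$. The map $\pi(x)=x(1)$ is $H$-equivariant, so $F=\sum_it_i(F_i\circ\pi)$ satisfies $aF=0$.

Explicitly, $F(x)=\sum_iF_i(x(t_i))$. The summands have mean zero and depend on different coordinates, so they are orthogonal. Hence $F\ne0$. ∎

**Proof of Theorem B.** By Lemmas 4.1 and 4.2, property (P) passes to extensions with amenable quotient.

It also passes to increasing unions. Indeed, a matrix $a$ over the union $G$ has its entries in $\mathbb ZH$ for some member $H$. It acts diagonally on $\ell^2(G)^k=\bigoplus_{Hg}\ell^2(Hg)^k$. If it is not injective, it therefore has a kernel vector supported on $H$, and Lemma 4.2 applies.

By Corollary 3.3, every group in $\mathcal C$ now has (P).

By §2, only (a)$\Rightarrow$(c) remains. Suppose (c) fails. By (2) and (P), there is a mixing $X$ with $\operatorname{Hom}_{\mathbb Z\Gamma}(\widehat Y,C_0(X))\ne0$. If $Y$ has a fixed point, let $A$ be the constant map to it. If $Y$ is mixing, replace $X$ by the mixing system $X\times Y$ and let $A$ be the projection to $Y$. In either case Theorem A(1) produces a non-affine continuous equivariant map. ∎

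**Proof of Theorem C.** If $h(Y)<\infty$, rigidity follows from (2), (3) and Theorem A(3). Suppose that $h(Y)=\infty$, and let $a$ present $\widehat Y$.

(1) By (3) and Lemma 4.1 with $H$ trivial, $a\xi=0$ for some nonzero $\xi\in(\mathbb R\Gamma)^k$. Fix $i$ with $\xi_i\ne0$.

By faithfulness, the fixed set in $X$ of each $\gamma\ne1$ is empty or a coset of a proper closed subgroup. It is Haar null because $X$ is connected. So we can choose $x$ with trivial stabilizer, and $x'\notin\Gamma x$.

Choose a continuous real function $\phi$ with $\phi(\gamma^{-1}x)=\xi_i(\gamma)$ and $\phi(\gamma^{-1}x')=0$ for all $\gamma\in\operatorname{supp}\xi_i$. Then $(\xi_i\phi)(x)>0=(\xi_i\phi)(x')$. Hence $F=\xi\,(\phi-\int\phi)$ is a nonzero element of $C_0(X)^k$ with $aF=0$.

An equivariant affine map $X\to Y$ exists by the hypothesis and Theorem A(1). The same theorem now gives a non-affine continuous equivariant map.

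(2) Since $Y\ne0$ is mixing, the kernel $Z$ of the action on $Y$ is finite. The module $\widehat Y$ is finitely presented over $\mathbb Z[\Gamma/Z]$. A nonzero module map $\widehat Y\to\ell^2\Gamma$ takes values in the $Z$-fixed vectors, which form a copy of $\ell^2(\Gamma/Z)$. So $Y$ has infinite entropy as a $\Gamma/Z$-system, by (3). Apply part 1 to $\Gamma/Z$ and $X=Y$. ∎

## 5. Proof of Theorem D

Put $G=\langle s,t\rangle$ and $a=(1-s,1-t)$.

### Part 1

Suppose $pv=fa$, with $p$ prime, $v\in\mathbb Z\Gamma^2$ and $f\in\mathbb Z\Gamma$. Then $f(1-s)\equiv0\pmod p$. Since $s$ has infinite order, $p$ divides $f$, and so $v\in\mathbb Z\Gamma a$. Thus $\widehat{Y_\Gamma}$ has no $\mathbb Z$-torsion, and $Y_\Gamma$ is connected.

Next suppose $(1-g)v=fa$, with $1\neq g\in G$, $v\in\mathbb ZG^2$ and $f\in\mathbb ZG$. The image of $f$ in $\mathbb ZG/(1-g)\mathbb ZG=\mathbb Z[\langle g\rangle\backslash G]$ is finitely supported and invariant under $s$ and $t$. It vanishes because $\langle g\rangle$ has infinite index. So $f=(1-g)f'$, and cancelling $1-g$ gives $v=f'a$. Hence $Y_G$ is mixing.

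Since $\widehat{Y_\Gamma}=\mathbb Z\Gamma\otimes_{\mathbb ZG}\widehat{Y_G}$, the system $Y_\Gamma$ is co-induced from $Y_G$. It is mixing by Lemma 4.2.

Finally, $a:\ell^2(\Gamma)^2\to\ell^2\Gamma$ is not injective, by von Neumann dimension. Now apply (2) and (3).

### Conservation of flux

For a $G$-set $O$, regard $(o,\sigma)\in O\times\{s,t\}$ as an edge from $o$ to $\sigma o$. A *flow* on $O$ is a function $\kappa$ from the edges to an abelian group such that
$$\kappa(o,s)+\kappa(o,t)=\kappa(s^{-1}o,s)+\kappa(t^{-1}o,t)\qquad(o\in O).$$
A pair $F=(F_s,F_t)$ of real functions on a system $X$ satisfies $aF=0$ exactly when $(x,\sigma)\mapsto F_\sigma(x)$ is a flow on $X$. By Theorem A(1) and (2), it suffices to show, for each of our two sources, that every continuous such $F$ is constant.

Let $O$ be a finite $G$-set with a marked edge $(o_0,\sigma_0)$. Since $G$ is free, we can define an action on $\widetilde O=O\times\mathbb Z$ by
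$$\sigma(o,n)=\begin{cases}(\sigma o,n+1)&\text{if }(o,\sigma)=(o_0,\sigma_0),\\(\sigma o,n)&\text{otherwise,}\end{cases}\qquad\sigma\in\{s,t\}.$$

**Lemma 5.1.** *Let $F\in C(X,\mathbb R)^2$ satisfy $aF=0$. If $\psi:\widetilde O\to X$ is $G$-equivariant and $\psi(o_0,n)\to x_\pm$ as $n\to\pm\infty$, then $F_{\sigma_0}(x_+)=F_{\sigma_0}(x_-)$.*

*Proof.* Pull the flow back to $\widetilde O$, and sum the flow equation over the finite level $O\times\{n\}$. Exactly one edge enters this level and exactly one leaves it. Hence $F_{\sigma_0}(\psi(o_0,n))=F_{\sigma_0}(\psi(o_0,n-1))$ for all $n$. Let $n\to\pm\infty$. ∎

### Part 2

As a $G$-space, $\mathbb T^\Gamma$ is the full shift $K^G$, where $K=\mathbb T^{G\backslash\Gamma}$. Let $x\in K^G$ have finite orbit $O$, and mark an edge $(x,\sigma_0)$.

Colour $\widetilde O$ by $c(o,n)=o(1)\in K$ for $n\ge0$, and by $c(o,n)=0$ for $n<0$. Put $\psi(\tilde o)(g)=c(g^{-1}\tilde o)$. This map is equivariant. An element $g$ changes the level by at most $|g|$, so $\psi(x,n)$ tends to $x$ as $n\to+\infty$ and to $0$ as $n\to-\infty$.

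Lemma 5.1 gives $F_{\sigma_0}(x)=F_{\sigma_0}(0)$ for both choices of $\sigma_0$. Points with finite orbit are dense in $K^G$, because $G$ is residually finite. So $F$ is constant.

### Part 3

Let $n_s,n_t$ be the standard generators of $\widehat{Y_G}$. The formula $y(g,\sigma)=\langle n_\sigma,gy\rangle$ identifies $Y=Y_G$ with the group of $\mathbb T$-valued flows on the Cayley tree $G$. Any $\mathbb T$-valued flow $\kappa$ on a $G$-set $O$ defines an equivariant map
$$\psi_\kappa:O\to Y,\qquad\psi_\kappa(o)(g,\sigma)=\kappa(go,\sigma).$$

*Points with finite orbit are dense in $Y$.* They form a subgroup, so it suffices to show that no nontrivial character vanishes on all of them.

Write such a character as $y\mapsto\sum b(g,\sigma)y(g,\sigma)$, where $b$ is integer-valued and supported on the edges of a ball $B$ of positive radius about $1$. Since $B$ is a tree, there is $\beta:B\to\mathbb Z$ with $b(g,\sigma)=\beta(\sigma g)-\beta(g)$ on these edges. If $\beta$ were constant on the leaves of $B$, we could take it to be zero there and extend it by zero. The flow equation would then make the character trivial. So there are leaves $g,g'$ with $\beta(g)\ne\beta(g')$.

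Each leaf has only one neighbour in $B$. We can therefore choose $\tau\in\{s^{\pm1},t^{\pm1}\}$ with $\tau g'\notin B$ and $\tau^{-1}g\notin B$. Left multiplications by $s$ and $t$ are partial bijections of $B$. Add the rule $\tau:g'\mapsto g$, and extend both to permutations. This makes $B$ a finite $G$-set.

The geodesic from $g$ to $g'$ and the new edge form a cycle. Let $\kappa$ carry $\lambda\in\mathbb T$ around this cycle. Then $\psi_\kappa(1)$ has finite orbit, and the character takes the value $(\beta(g')-\beta(g))\lambda$ on it. This is nonzero for suitable $\lambda$, which proves density.

*Every continuous solution is constant.* Let $F\in C(Y,\mathbb R)^2$ satisfy $aF=0$. Subtracting constants, assume $F(0)=0$. Let $y^{\sigma,\lambda}\in Y$ be the flow equal to $\lambda$ on all $\sigma$-edges and to zero on the other edges. Put $\phi_\sigma(\lambda)=F_\sigma(y^{\sigma,\lambda})$.

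Let $y$ have finite orbit $O$. Mark an edge $(y,\sigma_0)$, and put $\lambda=y(1,\sigma_0)$. On $\widetilde O$ define
$$\kappa((o,n),\sigma)=\begin{cases}o(1,\sigma)&\text{if }n\ge0,\\ y^{\sigma_0,\lambda}(1,\sigma)&\text{if }n<0.\end{cases}$$
Each of the two prescriptions, used on all of $\widetilde O$, is a flow. Both give the value $\lambda$ to every edge between levels. So $\kappa$ is a flow.

The points $\psi_\kappa(y,n)$ tend to $y$ as $n\to+\infty$ and to $y^{\sigma_0,\lambda}$ as $n\to-\infty$. Lemma 5.1 and density now give
$$F_\sigma(y)=\phi_\sigma\bigl(y(1,\sigma)\bigr)\qquad\text{for all }y\in Y,\ \sigma\in\{s,t\}.$$

Any values on the four edges at $1$ that satisfy the flow equation there extend to a flow on the tree. Hence $aF=0$ implies
$$\phi_s(\lambda)+\phi_t(\mu)=\phi_s(\lambda')+\phi_t(\mu')\qquad\text{whenever }\lambda+\mu=\lambda'+\mu'.$$
Since $\phi_s(0)=\phi_t(0)=0$, it follows that $\phi_s=\phi_t$ is a continuous homomorphism $\mathbb T\to\mathbb R$. It therefore vanishes, and $F=0$. ∎

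By contrast, Corollary 3.3 and Theorem A give a mixing affine action on a finite-dimensional solenoid that maps non-affinely to $Y_G$. So for $F_2$, unlike $\mathbb Z^d$, rigidity of a pair with finitely presented target depends on the choice of faithful mixing source.
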